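\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{De}[Th]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\NA}{NA}
\DeclareMathOperator{\NK}{NK}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\can}{\mathrm{can}}
\renewcommand{\SS}{\mathbb{S}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
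\newcommand{\sD}{\mathcal{D}}
\newcommand{\pco}{^{\wedge}_p}

\begin{document}

\title[The A-theoretic nil-terms as modules]{The A-theoretic nil-terms as modules over the Verschiebung operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grunewald, Klein and Macko computed the Verschiebung module structure on the nil-terms $\NA(\ast)$ at an odd prime $p$ up to dimension $4p-7$. We show that the pattern they found persists in all dimensions, at all primes, and for all connected spaces with finite homotopy groups, up to a finite error in the $p$-typical parts. For a point, their coefficient group $\FF_p$ is replaced by the torsion in the stable homotopy of $\CP^\infty_+$.

For every connected space $X$ of finite type with finite fundamental group and every $i\neq 1$, we decide in terms of the free loop space whether $\pi_i\NA(X)$ is finitely generated over the Verschiebung operations. This happens for only finitely many $i$. In contrast, the homotopy orbits of $\NA(X)$ under a circle action have finitely presented homotopy in every dimension.
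\end{abstract}

\maketitle

\section{Introduction}

By the fundamental theorem of \cite{HKVWW}, the finitely dominated $A$-theory of $X\times S^1$ is the product of $A^{\mathrm{fd}}(X)$, a delooping of it, and two isomorphic nil-terms. We write $\NA(X)$ for either nil-term. Grunewald, Klein and Macko \cite{GKM} defined Verschiebung and Frobenius operations $V_n$ and $F_n$ on it, indexed by the multiplicative monoid $\NN_\times=\{1,2,\dots\}$. The $V_n$ make $\pi_i\NA(X)$ a $\ZZ[\NN_\times]$-module, and the two families together make it a $\ZZ[\NN_\times\ast\NN_\times]$-module.

Their calculation \cite[Theorem 1.2]{GKM} concerns an odd prime $p$ and dimensions $i\leq 4p-7$. In this range the $p$-primary part of $\pi_*\NA(\ast)$ consists of $\bigoplus_n\FF_p\{\beta_n\}$ in dimension $2p-2$ and $\bigoplus_n\FF_p\{\gamma_n\}$ in dimension $2p-1$, with
\begin{equation}\label{pattern}
V_m\beta_n=\beta_{mn},\qquad V_m\gamma_n=m\,\gamma_{mn}.
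\end{equation}
So the first module is finitely generated and the second is not. Hesselholt \cite{Hes} then computed the groups $\pi_i\NA(\ast)$ for $i\leq3$, including the prime $2$. Kirstein and Kremer \cite{KK} expressed certain nil-terms through free loop spaces.

Finite generation has also been studied for the group ring of a finite group $G$. Connolly and da Silva \cite{CdS} proved that $\NK_0(\ZZ[G])$ is finitely generated over $\ZZ[\NN_\times]$. Grunewald \cite{Gru} deduced from a computation of Weibel \cite{Wei} that $\NK_1(\ZZ[C_2\times C_2])$ is not. Recently Chinburg, Pappas and Taylor \cite{CPT} showed that every $\NK_i(\ZZ[G])$ has finite exponent.

We show that (\ref{pattern}) governs all dimensions and all primes. The reason is an action on $\NA(X)$ of the group $U$ of rotations of $S^1$. It gives an operator $d\colon\pi_{i-1}\NA(X)\to\pi_i\NA(X)$ with $V_md=m\,dV_m$.

Let $\Lambda X$ be the free loop space, with the circle $\TT$ acting by rotation of loops. \emph{Finite type} means that all homotopy groups are finitely generated. The $p$-localization of each nil-group below is induced from a $\ZZ[V_p]$-module, its $p$-typical part. Accordingly we call a $\ZZ[\NN_\times]$-module \emph{thin} if it is a finite sum of modules $\ZZ[\NN_\times]\otimes_{\ZZ[V_p]}C$, where $p$ is a prime and $C$ is a finite $p$-group.

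\begin{Th}\label{structure}
Let $X$ be a connected space all of whose homotopy groups are finite. There are finite abelian groups $A_j$ and homomorphisms $\beta_n\colon A_j\to\pi_{j+1}\NA(X)$, $n\in\NN_\times$, such that the following holds with $\gamma_n=d\beta_n$.
\begin{enumerate}
\item The relations \textup{(\ref{pattern})} are satisfied.
\item For every $i$ the map
\[
\bigoplus_{n\in\NN_\times}\big(A_{i-1}\{\beta_n\}\oplus A_{i-2}\{\gamma_n\}\big)\longrightarrow\pi_i\NA(X)
\]
is injective and has thin cokernel.
\item The group $A_j$ surjects onto the torsion subgroup of $\pi_j^s((\Lambda X_{h\TT})_+)$. It is isomorphic to this subgroup if $X$ is simply connected or if $j$ is even.
\end{enumerate}
In particular, for $X=\ast$ the group $A_j$ is the torsion subgroup of $\pi_j^s(\CP^\infty_+)$.
\end{Th}

For odd $p$, the only $p$-torsion in $\pi^s_j(\CP^\infty_+)$ with $j\leq 4p-6$ is an $\FF_p$ in dimension $2p-3$, in agreement with \cite{GKM}. The values $A_0=0$ and $A_1=A_2=\ZZ/2$ agree with \cite{Hes}.

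The next two theorems apply to a larger class of spaces, which includes all compact connected manifolds with finite fundamental group $G$. Put
\[
B_j(X)=\ker\big(\pi_j^s((\Lambda X_{h\TT})_+)\to H_j(\Lambda BG_{h\TT};\QQ)\big).
\]
If $X$ has finite homotopy groups, then $B_j(X)$ is the torsion subgroup above.

\begin{Th}\label{criterion}
Let $X$ be connected and of finite type, with finite fundamental group. For $i=0$ and for $i\geq2$ the following are equivalent.
\begin{enumerate}
\item $\pi_i\NA(X)$ is finitely generated over $\ZZ[\NN_\times]$.
\item $\pi_i\NA(X)$ is finitely generated over $\ZZ[\NN_\times\ast\NN_\times]$.
\item $B_{i-2}(X)=0$.
\end{enumerate}
If $X$ is simply connected or $i$ is even, the same holds after localizing at any prime.
\end{Th}

Dimension $0$ recovers the theorem of Connolly and da Silva, and Grunewald's example shows that $i=1$ has to be excluded. Their theorem does extend to all dimensions once the circle action is taken into account.

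\begin{Th}\label{presented}
Let $X$ be connected and of finite type, with finite fundamental group. Then every homotopy group of $\NA(X)_{hU}$ is a finitely presented $\ZZ[\NN_\times]$-module.
\end{Th}

\begin{Co}\label{Vd}
Let $X$ be as in Theorem \ref{structure}. Then the abelian group $\pi_i\NA(X)$ is generated by the elements $V_nx$ and $dV_ny$, where $n\in\NN_\times$ and where $x$ and $y$ run through finite subsets of $\pi_i\NA(X)$ and $\pi_{i-1}\NA(X)$.
\end{Co}

We prove Theorem \ref{structure}(1) and (2), Theorem \ref{presented} and Corollary \ref{Vd} at the same time for $\NK(\ZZ[G])$, for every finite group $G$.

By \cite[Theorem 1.1]{GKM}, a nil-group is either zero or infinitely generated. We can now say which case occurs in dimensions at least $2$, with no finiteness hypothesis on $X$.

\begin{Co}\label{all-spaces}
Let $X$ be any connected space.
\begin{enumerate}
\item For every $i\geq2$, the $2$-primary subgroup of $\pi_i\NA(X)$ is not a finitely generated abelian group.
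\item The $\ZZ[\NN_\times\ast\NN_\times]$-module $\pi_i\NA(X)$ is not finitely generated if $i\geq3$ is odd, if $3\leq i\leq141$ and $i\neq6$, or if $i$ exceeds an absolute constant.
\end{enumerate}
On the other hand, $\pi_2\NA(\ast)$ and $\pi_6\NA(\ast)$ are finitely generated over $\ZZ[\NN_\times]$.
\end{Co}

Three things are left open. We do not identify the thin cokernel in Theorem \ref{structure}. For $j$ odd and $G\neq1$ we only bound $A_j$ from below. Finally, we do not exclude finitely many further exceptional even dimensions in Corollary \ref{all-spaces}(2). Each of them would require an even stable stem of dimension at least $140$ to vanish.

Several ideas come from elsewhere. The operator $d$ is the analog of operators used by Stienstra \cite{Sti} and Hesselholt \cite{Hes}. Our treatment of the circle action together with $V_p$ is modelled on the topological Cartier modules of Antieau and Nikolaus \cite{AN}; see also McCandless \cite{McC}. Comparing $\ZZ[G]$ with a regular order by excision is classical, and is also the starting point of \cite{CPT}. Proposition \ref{onto} is a relative of theorems of Segal \cite{Seg} and of Madsen and Schlichtkrull \cite{MS}. The count of factorials in its proof is inspired by Bloch and Kato \cite{BK} and by Morin \cite{Mor}.

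\medskip
\noindent\textbf{Organization.} Section 2 lists the results on nil-terms and cyclotomic spectra that we use. Section 3 expresses the nil-term through a single cyclotomic spectrum. Section 4 constructs the circle action and proves Theorem \ref{presented}. Section 5 derives the module structure from the homotopy orbits. Section 6 calculates these orbits and completes the proofs of Theorems \ref{structure} and \ref{criterion}. Corollary \ref{all-spaces} is proved in section 7.

\section{Preliminaries}

\subsection{Nil-terms}
For an $\SS$-algebra $\AA$, let $\NK(\AA)$ be the cofiber of $K(\AA)\to K(\AA[t])$ in non-connective $K$-theory. For connected $X$ the nil-term $\NA(X)$ is the connective cover of $\NK(\SS[\Omega X])$. The operation $V_n$ is induced by $t\mapsto t^n$, and $F_n$ is the transfer \cite[sections 3 and 4]{GKM}. The negative homotopy groups of $\NK(\SS[\Omega X])$ are those of $\NK(\ZZ[\pi_1X])$. They vanish if $\pi_1X$ is finite \cite{FJ}, so in that case no cover is needed.

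By \cite[section 5]{GKM}, every element of $\pi_i\NA(X)$ is killed by $F_n$ for all large $n$. Moreover $F_mF_n=F_{mn}$, and
\begin{equation}\label{FV}
F_nV_m=g\,V_{m/g}F_{n/g},\qquad g=\gcd(m,n).
\end{equation}

\subsection{Cyclotomic spectra}
We follow Nikolaus and Scholze \cite{NS}. A cyclotomic spectrum is a spectrum $Z$ with a $\TT$-action and equivariant maps $\varphi_p\colon Z\to Z^{tC_p}$, one for each prime. Colimits and smash products are formed on underlying spectra. For $Z$ bounded below, $\TC(Z)$ is the fiber of
\begin{equation}\label{TC}
\can-\varphi\colon Z^{h\TT}\longrightarrow\prod_p(Z^{tC_p})^{h\TT},
\end{equation}
and the target is the profinite completion of $Z^{t\TT}$ \cite[section II.4]{NS}.

\begin{Le}\label{null}
Let $Z$ be bounded below, with given null homotopies of all $\varphi_p$. Then the norm induces an equivalence $(\Sigma Z_{h\TT})\pco\simeq\TC(Z)\pco$. Suppose also that, as a spectrum with $\TT$-action, $Z$ is a retract of $W\wedge(\TT/C_n)_+$ with $W$ bounded below. Then $\Sigma Z_{h\TT}\simeq\TC(Z)$ and $(Z_\QQ)^{t\TT}\simeq0$.
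\end{Le}

\begin{proof}
The fiber of $Z^{h\TT}\to Z^{t\TT}$ is $\Sigma Z_{h\TT}$, which gives the first claim. Further, $(W\wedge(\TT/C_n)_+)^{t\TT}\simeq\Sigma W^{tC_n}$. This vanishes for rational $W$. It is always profinitely complete, being the limit of the spectra $\Sigma(\tau_{\leq k}W)^{tC_n}$, each of which is killed by a power of $n$.
\end{proof}

Null homotopies for $Z$ induce null homotopies for $Z\wedge P$, naturally in $P$.

The fiber $K^{\mathrm{inv}}$ of the trace $K\to\TC$ takes $\AA\to\pi_0\AA$ to an equivalence if $\AA$ is connective. It does the same for surjections of rings with nilpotent kernel \cite[Theorem 7.0.0.2]{DGM}. We also use the main theorem of Land and Tamme \cite{LT}. Let $R\subset R'$ be rings with a common ideal $I$. Then there is an $\SS$-algebra $C$ with underlying spectrum $R/I\otimes^L_RR'$ and with $\pi_0C=R'/I$, such that every localizing invariant takes the square with corners $R$, $R'$, $R/I$, $C$ to a cartesian square. In particular, $K^{\mathrm{inv}}$ takes the square with corners $R$, $R'$, $R/I$, $R'/I$ to a cartesian square.

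\subsection{Free loop spaces}
We have $\THH(\SS[\Omega X])\simeq\Sigma^\infty_+\Lambda X$, where $\varphi_p$ comes from the map $\psi_p\colon\Lambda X\to(\Lambda X)^{hC_p}$ that traverses a loop $p$ times \cite{BHM}, \cite[section IV.3]{NS}. Let $\Lambda_nS^1$ be the space of loops of degree $n$. For $n>0$ it is equivalent to $\TT/C_n$. The cofiber of $\SS\to\THH(\SS[t])$ is the cyclotomic summand
\[
\LL=\bigvee_{n\in\NN_\times}\Sigma^\infty_+\Lambda_nS^1
\]
of $\THH(\SS[t^{\pm1}])$. The map $t\mapsto t^m$ acts on it through the self-map $z\mapsto z^m$ of $S^1$.

For a spectrum $P$ with an action of $\NN_\times$, let $P^\flat$ be the cyclotomic spectrum with trivial $\TT$-action and with
\[
\varphi_p\colon P\xrightarrow{\;V_p\;}P\longrightarrow P^{hC_p}\longrightarrow P^{tC_p}.
\]
The functor $P\mapsto P^\flat$ preserves colimits.

\section{Identifying the Nil-terms}

\begin{De}
Consider maps of two kinds: $\AA\to\pi_0\AA$ with $\AA$ a connective $\SS$-algebra of finite type, and $\AA\to\AA/I$ with $\AA$ a finite ring and $I$ a nilpotent ideal. A cyclotomic spectrum is \emph{tame} if it lies in the smallest full stable subcategory that contains the fibers of the induced maps on $\THH$.
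\end{De}

Tame spectra are bounded below and of finite type.

\begin{Pro}\label{tame}
Let $T$ be tame, and let $P$ range over connective cyclotomic spectra.
\begin{enumerate}
\item The spectrum $\TC(T\wedge P)$ is bounded below, and $P\mapsto\TC(T\wedge P)$ preserves colimits.
\item For $Z=T\wedge P$, the natural maps $\TC(Z)_\QQ\to(Z_\QQ)^{h\TT}\leftarrow\Sigma(Z_\QQ)_{h\TT}$ are equivalences.
\item The homotopy groups of $\TC(T\wedge\SS[\NN_\times]^\flat)$ are finitely presented over $\ZZ[\NN_\times]$.
\end{enumerate}
\end{Pro}

\begin{proof}
The ring $\ZZ[\NN_\times]$ is a polynomial ring over $\ZZ$, hence coherent. So finitely presented modules are closed under kernels, cokernels and extensions, and all three claims pass to fibers and cofibers. We may therefore assume that $T$ is one of the generating examples.

Filter $\AA$ by the $\tau_{\geq n}\AA$ in the first case and by the $I^n$ in the second. Then $\THH(\AA)$ has a decreasing filtration $\Fil^n$ with associated graded $\THH(\gr\AA)$, and $\varphi_p$ lifts to compatible maps $\Fil^n\to(\Fil^{pn})^{tC_p}$ \cite[section 3 and Appendix A]{AMMN}. We have $T=\Fil^1$. The connectivity of $\Fil^n$ tends to infinity with $n$, because this is so in each simplicial degree of the cyclic bar construction.

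Let $n\geq1$. The quotient $\gr^n$ is of finite type. Its maps $\varphi_p$ are null, since $pn\geq n+1$. The graded ring map $\gr\AA\to(\gr\AA)[t]$ that multiplies weight $n$ by $t^n$ is split, on underlying rings, by $t\mapsto1$. Hence $\gr^n$ is a $\TT$-equivariant retract of $\THH(\gr\AA)\wedge(\TT/C_n)_+$. Lemma \ref{null} now gives
\[
\TC(\gr^n\wedge P)\simeq\Sigma(\gr^n\wedge P)_{h\TT},
\]
naturally in $P$, and it also gives (2) for $\gr^n$. For $P=\SS[\NN_\times]^\flat$ the right side is $\Sigma(\gr^n)_{h\TT}\wedge\SS[\NN_\times]$. So all three claims hold for $\gr^n$, and hence for $\Fil^1/\Fil^n$.

Homotopy orbits, homotopy fixed points and Tate constructions commute with limits of towers whose layers become more and more highly connected. Apply this to the tower $(\Fil^n/\Fil^m)\wedge P$, $m\to\infty$, and to its rationalization. It follows that, for $Z=\Fil^n\wedge P$, the connectivities of $\TC(Z)$, $(Z_\QQ)^{h\TT}$ and $Z_{h\TT}$ tend to infinity with $n$, uniformly in $P$. Thus in any bounded range of dimensions we may replace $T$ by $\Fil^1/\Fil^n$.
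\end{proof}

From now until the end of section 6, $G$ is a finite group. The letter $R$ denotes either $\ZZ[G]$ or $\SS[\Omega X]$, where $X$ is connected and of finite type with $\pi_1X=G$.

\begin{Pro}\label{model}
There are a hereditary order $\sH$ with $\ZZ[G]\subset\sH\subset\QQ[G]$ and a commutative square
\begin{equation}\label{square}
\begin{split}
\xymatrix{R\ar[r]\ar[d]&\sH\ar[d]\\ k\ar[r]&k'}
\end{split}
\end{equation}
in which $k$ and $k'$ are finite semisimple rings, with the following properties. The total fiber $T$ of $\THH$ of this square is tame, and
\[
\NK(R)\simeq\TC(T\wedge\LL)
\]
compatibly with the $V_n$. The rings $\sH$, $k$, $k'$ depend only on $G$. For $G=1$ we may take $\sH=\ZZ$ and $k=k'=0$.
\end{Pro}

\begin{proof}
Choose a maximal order $\sM\supset\ZZ[G]$ and an integer $m\geq1$ with $I=m\sM\subset\ZZ[G]$. Let $J\subset\ZZ[G]$ be the preimage of the radical of $\ZZ[G]/I$. Every simple $\sM/I$-module $Q$ has a finite flag $Q\supset JQ\supset J^2Q\supset\cdots$ of subspaces over its endomorphism field. Let $\sH\subset\sM$ be the stabilizer of these flags. It is the preimage of a product of block triangular algebras in the semisimple quotient of $\sM/I$, so it is hereditary \cite[(39.14), (40.5)]{Rei}.

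The order $\sH$ contains $\ZZ[G]$. Since $J$ shifts the flags, it lies in the preimage $J'$ of the radical of $\sH/I$. Put $k=\ZZ[G]/J$ and $k'=\sH/J'$.

The square (\ref{square}) differs from the square with corners $\ZZ[G]$, $\sH$, $\ZZ[G]/I$, $\sH/I$ by the three maps $R\to\ZZ[G]$, $\ZZ[G]/I\to k$ and $\sH/I\to k'$. Hence $T$ is built from shifts of the relative $\THH$ of these three maps and of the Land--Tamme map $C\to\pi_0C$. The algebra $C$ is of finite type because $\ZZ[G]$ is noetherian. So $T$ is tame.

For the same reasons $K^{\mathrm{inv}}$ takes (\ref{square}) to a cartesian square, also after adjoining $t$. So the total fiber of $\NK$ of (\ref{square}) is $\TC(T\wedge\LL)$. Finally $\NK$ vanishes on the regular rings $\sH$, $k$ and $k'$.
\end{proof}

If $R=\ZZ[G]$, or if $X$ has finite homotopy groups, then $T_\QQ\simeq0$.

\section{Rotation and Verschiebung Operations}

In this section and the next, $T$ is any tame cyclotomic spectrum and $N=\TC(T\wedge\LL)$. We write $N_i$ for $\pi_iN$, and likewise for the spectra introduced below.

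\subsection{The circle action}
The monoid $U\rtimes\NN_\times$ of self-maps $z\mapsto az^n$ of $S^1$ acts on $\Lambda S^1$ by composition. This action commutes with $\TT$ and with the $\psi_p$. So the monoid acts on the cyclotomic spectrum $\LL$, and hence on $N$. Through Proposition \ref{model}, this defines the action of $U$ on $\NK(R)$.

The unit element of $U$ splits $\Sigma^\infty U_+$ as $S^0\vee S^1$. On any spectrum with a $U$-action, the summand $S^1$ acts by an operator $d$ of degree $1$. The $m$-th power map of $U$ has degree $m$, so on $N$ we have
\begin{equation}\label{Vd-rel}
V_md=m\,dV_m.
\end{equation}
Let $Y=N_{hU}$, and let $q\colon N\to Y$ be the projection. It is $\NN_\times$-equivariant.

\begin{proof}[Proof of Theorem \ref{presented}]
Evaluation $\Lambda_nS^1\to S^1$ is a $U$-equivariant equivalence. Hence the degree map $\coprod_n\Lambda_nS^1\to\NN_\times$ exhibits its target as the space of homotopy $U$-orbits. It carries both $\psi_p$ and $V_p$ to multiplication by $p$. Thus $\LL_{hU}\simeq\SS[\NN_\times]^\flat$, and Proposition \ref{tame}(1) gives
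\begin{equation}\label{Y}
Y\simeq\TC(T\wedge\SS[\NN_\times]^\flat).
\end{equation}
By Proposition \ref{tame}(3), every $Y_i$ is finitely presented.
\end{proof}

Proposition \ref{tame}(2) gives
\begin{equation}\label{rational}
N_i\otimes\QQ\cong\bigoplus_n\pi_{i-1}(T_{hC_n})\otimes\QQ,\qquad
Y_i\otimes\QQ\cong\pi_{i-1}(T_{h\TT})\otimes\QQ[\NN_\times].
\end{equation}
Under these isomorphisms $q$ is induced by the projections $T_{hC_n}\to T_{h\TT}$.

\subsection{The $p$-typical part}
Fix a prime $p$ and write $V=V_p$. For a $p$-local cyclotomic spectrum, the targets of the $\varphi_\ell$ with $\ell\neq p$ vanish. So $\LL_{(p)}$ splits $U$-equivariantly into cyclotomic summands $\LL^{(j)}$, one for each $j$ prime to $p$, where $\LL^{(j)}$ comprises the degrees $j,jp,jp^2,\dots$. The map $V_j\colon\LL^{(1)}\to\LL^{(j)}$ is an equivalence, since it is a sum of degree $j$ maps between circles.

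Put $N^p=\TC(T\wedge\LL^{(1)})$ and $Y^p=(N^p)_{hU}$. By Proposition \ref{tame}(1),
\begin{equation}\label{typical}
(N_i)_{(p)}\cong\ZZ[\NN_\times]\otimes_{\ZZ[V]}N^p_i,\qquad
(Y_i)_{(p)}\cong\ZZ[\NN_\times]\otimes_{\ZZ[V]}Y^p_i.
\end{equation}
The module $Y_i^p$ is finitely generated over the noetherian ring $\ZZ_{(p)}[V]$, and $Y^p_i\otimes\QQ$ is free over $\QQ[V]$.

For a spectrum $M$ with $U$-action, write $M(r)=M_{hC_{p^r}}$. It has an action of $U/C_{p^r}\cong U$. There are projections and a circle transfer
\[
M\xrightarrow{\;\iota_r\;}M(r)\xrightarrow{\;q_r\;}M_{hU},\qquad \tr_r\colon\Sigma M_{hU}\to M(r),
\]
with $q_r\iota_r=q$. The transfer is induced by an equivariant map $S^1\to\Sigma^\infty(U/C_{p^r})_+$ of degree $\pm1$. Therefore
\begin{equation}\label{dtr}
d=\pm\tr_rq_r+\varepsilon\eta\quad\text{on }\pi_*M(r),
\end{equation}
where $\eta$ is the Hopf map and $\varepsilon\in\{0,1\}$. The sign and $\varepsilon$ will not matter.

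The map $V^r$ factors through an equivariant map $v_r\colon N^p(r)\to N^p$. Thus
\[
v_r\iota_r=V^r,\qquad qv_r=V^rq_r,\qquad dv_r=v_rd.
\]

\begin{Le}\label{vr}
On each homotopy group, the kernel and cokernel of $v_r$ are finitely generated over $\ZZ_{(p)}$. They are finite if $T_\QQ\simeq0$.
\end{Le}

\begin{proof}
The map $V^r$ identifies $(\Lambda_nS^1)_{hC_{p^r}}$ with $\Lambda_{p^rn}S^1$. So the cofiber of $v_r$ is $\TC(T\wedge P)$, where $P$ is the quotient of $\LL^{(1)}$ comprising the degrees $p^s$ with $s<r$. Filter $P$ by degree. The layers have null Frobenius maps, and by Lemma \ref{null} they contribute $\Sigma(T_{hC_{p^s}})_{(p)}$.
\end{proof}

\subsection{A splitting}
Let $S_r$ be the fiber of $\Sigma^\infty(U/C_{p^r})_+\to\SS$. It is a $1$-sphere with a $U$-action, and the fiber of $q_r$ is $(S_r\wedge M)_{hU}$.

\begin{Le}\label{split}
Let $M$ be a bounded below spectrum with $U$-action, each of whose homotopy groups is killed by a power of $p$. Fix $i$. For all large $r$ there is a homomorphism $s_r\colon\pi_iM_{hU}\to\pi_iM(r)$ such that $s_rq=\iota_r$ and such that
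\[
(s_r,\tr_r)\colon\pi_iM_{hU}\oplus\pi_{i-1}M_{hU}\longrightarrow\pi_iM(r)
\]
is an isomorphism.
\end{Le}

\begin{proof}
We may replace $M$ by $\tau_{\leq i}M$. The map $S_r\to S_{r+c}$ has degree $p^c$. So $S_r\wedge M\to S_{r+c}\wedge M$ is zero on homotopy groups once $p^c$ kills $\pi_*M$.

Since $BU$ is simply connected, an equivariant map of $a$-connective spectra that is zero on $\pi_a$ lifts equivariantly to the $(a+1)$-connective cover of its target. Apply this repeatedly. As $M$ has only finitely many non-zero homotopy groups, we can enlarge $c$ so that $S_r\wedge M\to S_{r+c}\wedge M$ is equivariantly null for all $r$.

The boundary map $M\to\Sigma S_c\wedge M$ factors through $\Sigma S_0\wedge M$, so it is null. Hence $(U/C_{p^c})_+\wedge M\to M$ has an equivariant section $s_c$. For $r\geq2c$, let $s_r$ be its composite with the map to $(U/C_{p^r})_+\wedge M$. We use the same names after taking homotopy orbits. For $x\in\pi_iM$, the difference $\iota_cx-s_cqx$ comes from $(S_c\wedge M)_{hU}$, so it dies in $M(r)$. This proves $s_rq=\iota_r$.

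The underlying spectrum of $(U/C_{p^r})_+\wedge M$ is $M\vee\Sigma M$. On homotopy groups $s_r$ has components $(1,0)$, since its second component is divisible by $p^{r-c}$. The map inducing the transfer has second component $\pm1$. Together they give an equivariant equivalence $M\vee\Sigma M\to(U/C_{p^r})_+\wedge M$. Now pass to homotopy orbits.
\end{proof}

\section{The Module Structure}

Let $\ZZ_p\langle V\rangle$ be the $p$-completion of $\ZZ[V]$, and let $\sD$ be its localization at the prime ideal $(p)$. This is a discrete valuation ring with uniformizer $p$ and residue field $\FF_p(V)$. It is flat over $\ZZ[V]$. We write $M_\sD$ for the base change to $\sD$ of a module $M$ over $\ZZ[V]$ or over $\ZZ_p\langle V\rangle$. If $M$ is killed by a power of $p$, this amounts to inverting all monic polynomials.

\begin{proof}[Proof of Theorem \ref{structure}(1) and (2)]
We only use that $T_\QQ\simeq0$. The modules $Y_j$ are finitely generated and, by (\ref{rational}), torsion. So they have finite exponent. Induction on $j$ in the homotopy orbit spectral sequence shows that the $N_j$ have finite exponent too. We may therefore work at one prime $p$ at a time, and only finitely many primes occur in each dimension.

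Let the $p$-part of $A_j$ be the finite $p$-group with
\begin{equation}\label{defA}
A_j\otimes_\ZZ\sD\cong(Y^p_{j+1})_\sD .
\end{equation}
For the rest of the proof, $A_j$ means this $p$-part. After multiplying by a monic polynomial, (\ref{defA}) comes from a $\ZZ[V]$-linear map $f\colon A_j[V]\to Y^p_{j+1}$. Its kernel and cokernel are killed by a monic polynomial. So $f$ is injective with finite cokernel.

We lift $f$ to $N^p$. The map $s_r$ constructed in Lemma \ref{split} is a section of $q_r$. Let $b\colon A_j[V]\to N^p_{j+1}$ be the $\ZZ[V]$-linear extension of $v_rs_rf|_{A_j}$. Then $qb=V^rf$, which is again injective with finite cokernel. Fix such a $b$ for every $j$.

Now fix $i$, and take $r$ large for this $i$. For $x\in A_{i-1}[V]$ and $y\in A_{i-2}[V]$, Lemma \ref{split} and (\ref{dtr}) give
\[
V^rbx+dV^rby=v_r\big(s_r(qbx+\varepsilon\eta\,qby)\pm\tr_r(qby)\big).
\]
The right side is a composite of $qb\oplus qb$, a triangular automorphism of $Y^p_i\oplus Y^p_{i-1}$, the isomorphism $(s_r,\tr_r)$, and $v_r$. By Lemma \ref{vr}, this composite has finite kernel and cokernel. A finite subgroup of $A_{i-1}[V]\oplus A_{i-2}[V]$ meets the multiples of a high power of $V$ trivially, and these multiples have finite index. So
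\[
(x,y)\longmapsto V^abx+dV^{a'}by
\]
is injective with finite cokernel in $N^p_i$ for all sufficiently large $a$ and $a'$.

For each $j$, choose one exponent $a$ that is large enough for both $i=j+1$ and $i=j+2$. Put $\beta_n=V_nV^ab|_{A_j}$. Then (1) follows from (\ref{Vd-rel}). We have shown that the summands in (2) with $n$ a power of $p$ map isomorphically onto a $\ZZ[V]$-submodule of finite index in $N^p_i$. For $m$ prime to $p$ we have $\beta_{mn}=V_m\beta_n$ and $\gamma_{mn}=m^{-1}V_m\gamma_n$. So (2) follows from (\ref{typical}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{Vd}]
Thin modules are finitely generated over $\ZZ[\NN_\times]$. Let $x$ run through $\beta_1(A_{i-1})$ and through lifts of generators of the cokernel. Let $y$ run through $\beta_1(A_{i-2})$.
\end{proof}

The next result does not assume $T_\QQ\simeq0$.

\begin{Pro}\label{fg}
Let $T$ be tame.
\begin{enumerate}
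\item $N^p_i$ is finitely generated over $\ZZ_{(p)}[V]$ if and only if $(Y^p_{i-1})_\sD=0$.
\item $N_i$ is finitely generated over $\ZZ[\NN_\times]$ if and only if this holds for every $p$.
\end{enumerate}
\end{Pro}

\begin{proof}
(1) Suppose that $N^p_i$ is finitely generated. Use a bar for the objects attached to the tame spectrum $T/p$. Take $r$ large and consider
\[
v_r\tr_r\colon\bar Y^p_{i-1}\longrightarrow\bar N^p_i/V^r\bar N^p_i.
\]
We have $V^r=v_rs_rq$, and $v_r\circ(s_r,\tr_r)$ has finite kernel by Lemmas \ref{vr} and \ref{split}. So the displayed map has finite kernel. It carries the subgroup $Y^p_{i-1}/p$ into the image of $N^p_i$. That image is a finitely generated module killed by $p$ and by $V^r$, so it is finite. Hence $Y^p_{i-1}/p$ is finite, and $(Y^p_{i-1})_\sD=0$ by Nakayama's lemma.

Conversely, suppose that $(Y^p_{i-1})_\sD=0$. Then the free $\QQ[V]$-module $Y^p_{i-1}\otimes\QQ$ is zero. So $Y^p_{i-1}$ is killed by a power of $p$ and by a monic polynomial, and hence is finite.

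Regard $S_r$ as a $p$-local stable spherical fibration over $BU$. It is the pullback of $S_0$ along the $p^r$-th power map. Over a finite skeleton such fibrations form a finite $p$-group. By the Atiyah--Hirzebruch spectral sequence, the $p$-th power map acts nilpotently on this group. So $S_r$ is trivial over any given skeleton when $r$ is large. For such $r$, the $i$-th homotopy group of the fiber of $q_r$ is isomorphic to $Y^p_{i-1}$. Thus $q_r$ has finite kernel on $\pi_i$.

The kernel of $V^r$ on $Y^p_i$ and the cokernel of $v_r$ are finitely generated over $\ZZ_{(p)}$. Since $qv_r=V^rq_r$, so is the kernel of $q\colon N^p_i\to Y^p_i$. The image of $q$ is a submodule of a noetherian module. Hence $N^p_i$ is finitely generated.

(2) Necessity follows from (1) and (\ref{typical}). For sufficiency, we know by (1) that $N_i$ is finitely generated after localizing at any prime. So it is enough to find $m\geq1$ such that $N_i[1/m]$ is finitely generated over $\ZZ[1/m][\NN_\times]$.

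The $Y_j$ are finitely presented. So for suitable $m$ and for $i-2\leq j\leq i$, the isomorphism (\ref{rational}) restricts to
\[
Y_j[1/m]\cong L_j\otimes\ZZ[\NN_\times],
\]
where $L_j=\pi_{j-1}(T_{h\TT})[1/m]$ is free of finite rank over $\ZZ[1/m]$. By hypothesis $L_{i-1}=0$. Enlarge $m$ so that $S_0[1/m]$ is trivial over a large skeleton of $BU$. Then there is an exact sequence of groups
\[
0\to N_i[1/m]\xrightarrow{\;q\;}Y_i[1/m]\to Y_{i-2}[1/m].
\]
The last term is torsion-free. So $N_i[1/m]$ is the intersection of $Y_i[1/m]$ with $q(N_i\otimes\QQ)$. Each map $T\to T_{hC_n}$ is onto on rational homotopy. Hence (\ref{rational}) gives $q(N_i\otimes\QQ)=L\otimes\ZZ[\NN_\times]$, where $L$ is the image of $\pi_{i-1}T\otimes\QQ$ in $L_i\otimes\QQ$. Therefore $N_i[1/m]\cong(L\cap L_i)\otimes\ZZ[\NN_\times]$, which is finitely generated.
\end{proof}

\section{Calculating the Homotopy Orbits}

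Now let $R=\SS[\Omega X]$, and let $T$ be as in Proposition \ref{model}. The prime $p$ is arbitrary. Both main theorems reduce to the following calculation.

\begin{Pro}\label{generic}
There is a surjection of $\sD$-modules $(Y^p_{j+1})_\sD\to B_j(X)\otimes_\ZZ\sD$. It is an isomorphism if $j$ is even or if $G=1$.
\end{Pro}

\begin{proof}[Proof of Theorem \ref{structure}(3)]
Combine Proposition \ref{generic} with (\ref{defA}). Whether there is a surjection or an isomorphism between two finite $p$-groups depends only on their elementary divisors, and these are unchanged by tensoring with $\sD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Clearly (1) implies (2). Given finitely many generators $x$ as in (2), only finitely many of the elements $F_nx$ are non-zero. By (\ref{FV}), their $\ZZ[\NN_\times]$-span is closed under all $F_n$. So (2) implies (1), integrally and at each prime.

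By Propositions \ref{fg} and \ref{generic}, (1) implies (3), and (3) implies (1) when $i$ is even or $G=1$. In view of (\ref{typical}), this too holds integrally and at each prime. It remains to treat odd $i\geq3$ integrally. Here $B_{i-2}(X)$ contains $B_{i-2}(\ast)$, which is non-zero by Lemma \ref{odd} below. So all three conditions fail.
\end{proof}

Let $\NN_\times$ act on the polynomial algebra $\SS[V]$, with $V_p$ acting as $V$ and the other primes acting as zero. For a connective $\SS$-algebra $\AA$ put
\[
E(\AA)=\TC(\THH(\AA)\wedge\SS[V]^\flat)\pco .
\]
This is topological cyclic homology with the Frobenius multiplied by a variable. Its homotopy groups $E_i(\AA)$ are $\ZZ_p\langle V\rangle$-modules. Lemma \ref{null} gives a natural equivalence
\begin{equation}\label{modV}
E(\AA)/V\simeq(\Sigma\THH(\AA)_{h\TT})\pco .
\end{equation}
By (\ref{Y}), the total fiber of $E$ applied to (\ref{square}) is $(Y^p)\pco$. Its homotopy groups are $Y^p_i\otimes_{\ZZ[V]}\ZZ_p\langle V\rangle$, because the $Y^p_i$ are finitely generated. Let $\sO\subset\sD$ be the localization of $\ZZ_p\langle V\rangle$ at the maximal ideal $(p,V)$.

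\begin{Le}\label{corners}
The homotopy groups of $E(R)$, $E(\sH)$, $E(k)$ and $E(k')$ are finitely generated over $\ZZ_p\langle V\rangle$. We have $E_*(k)_\sD=E_*(k')_\sD=0$, and $E_i(\sH)_\sO=0$ for $i\leq0$. Naturally in $X$,
\[
E_{j+1}(R)_\sO\cong\pi_j^s((\Lambda X_{h\TT})_+)\otimes_\ZZ\sO.
\]
\end{Le}

\begin{proof}
The Frobenius of $Z=\Sigma^\infty_+\Lambda X\wedge\SS[V]^\flat$ has the lift $V\psi_p$. So \cite[Proposition IV.3.4]{NS} gives a natural fiber sequence
\[
E(R)\longrightarrow(\Sigma Z_{h\TT})\pco\longrightarrow(Z/(1-V\psi_p))\pco .
\]
The last two terms have finitely generated homotopy groups. On the last one $V$ acts invertibly, so it vanishes over $\sO$ by Nakayama's lemma. This proves the claims about $R$.

For $k$ and $k'$, Morita invariance reduces us to a finite field $\FF$ of characteristic $p$. Let $W$ be its ring of Witt vectors, with Frobenius $\phi$. For $\THH(\FF)$, both sides of (\ref{TC}) have homotopy $W$ in each even dimension and $0$ in each odd one. In dimension $2a\geq0$ the pair $(\can,\varphi)$ is $(p^a,\phi)$, and in dimension $-2a<0$ it is $(1,p^a\phi)$ \cite[Propositions 6.2 and 6.3]{BMS}.

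The homotopy fixed point and Tate spectral sequences are concentrated in even dimensions and induce the $p$-adic filtration on $W$. So smashing with $\SS[V]^\flat$ replaces $W$ by $W[V]\pco$, and replaces $\can-\varphi$ by $p^a-V\phi$ or by $1-p^aV\phi$. The first map is injective, with cokernel finitely generated over $\ZZ_p$. The second is bijective. This proves the claims about $k$ and $k'$.

Finite generation for $\sH$ follows from finite generation for the other three corners and for the total fiber. The vanishing for $i\leq0$ follows from (\ref{modV}) and Nakayama's lemma.
\end{proof}

We need two more facts, whose proofs are postponed.

\begin{Pro}\label{order}
The module $E_i(\sH)_\sD$ is zero for even $i$ and torsion-free for odd $i$.
\end{Pro}

\begin{Pro}\label{onto}
The map $E_*(\SS)_\sD\to E_*(\ZZ)_\sD$ is surjective.
\end{Pro}

\begin{proof}[Proof of Proposition \ref{generic}]
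By Lemma \ref{corners} there is an exact sequence
\[
E_{j+2}(R)_\sD\xrightarrow{\lambda}E_{j+2}(\sH)_\sD\to(Y^p_{j+1})_\sD\to E_{j+1}(R)_\sD\xrightarrow{\lambda}E_{j+1}(\sH)_\sD .
\]
The map $\lambda$ factors through $E_*(\SS[G])_\sD$. For $X=BG$ the groups $Y^p_*$ are torsion. Hence
\[
E_{j+1}(\sH)_\sD[1/p]\cong E_{j+1}(\SS[G])_\sD[1/p]\cong H_j(\Lambda BG_{h\TT};\QQ)\otimes_\ZZ\sD .
\]
Since $E_{j+1}(\sH)_\sD$ is torsion-free by Proposition \ref{order}, the kernel of the right-hand $\lambda$ is $B_j(X)\otimes_\ZZ\sD$. This gives the surjection. It is injective exactly when the left-hand $\lambda$ is onto. For even $j$ the target of that map is zero. For $G=1$ the map is onto by Proposition \ref{onto}, since $\SS\to\ZZ$ factors through $R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{order}]
As in Iwasawa theory, we look at growth in a tower. Let $W=W(\FF_{p^n})$, and let $\SS_W$ be its lift to an \'etale commutative algebra over $\SS\pco$.

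The augmentation $\THH(\SS_W)\pco\to\SS_W$ is an equivalence, as one sees in mod $p$ homology. By the Segal conjecture for $C_p$, so is the canonical map $\SS_W\to\SS_W^{tC_p}$. Thus $\varphi_p$ corresponds to an algebra endomorphism of $\SS_W$. The space of these is discrete, and ours reduces to the $p$-th power map of $\FF_{p^n}$ \cite[Example IV.1.2]{NS}. By the normal basis theorem, $\SS_W$ with this endomorphism is the $p$-completion of $\SS[V]/(V^n-1)$. Therefore
\[
E(\sH)/(V^n-1)\simeq\TC(\sH\otimes W)\pco .
\]

Let $i\geq2$ be even. The ring $\sH\otimes W$ is a finite $W$-algebra, so its $p$-adic $K$-theory and $\TC$ agree in non-negative dimensions \cite[Theorem C]{HM1}. It is still hereditary, because $W$ is unramified. Finite fields of characteristic $p$ have no mod $p$ $K$-theory in positive dimensions. So Quillen's localization sequence gives
\[
\TC_i(\sH\otimes W;\ZZ/p)\cong K_i(W[1/p][G];\ZZ/p).
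\]
If $n$ is sufficiently divisible, then $W[1/p][G]$ is a product of at most $|G|$ matrix algebras over finite extensions $F$ of $\QQ_p$. The group $K_i(F;\ZZ/p)$ is built from $H^0(F;\mu_p^{\otimes i/2})$ and $H^2(F;\mu_p^{\otimes(i/2+1)})$, so it has order at most $p^2$. This is \cite[Theorem A]{HM2} for odd $p$ and is proved in \cite{RW} for $p=2$.

Put $M=\pi_i(E(\sH)/p)$. The group $M/(V^n-1)$ embeds in $\TC_i(\sH\otimes W;\ZZ/p)$. So it has order at most $p^{2|G|}$ for infinitely many $n$. If $M_\sD$ were non-zero, then $M$ would have $\FF_p[V]$ as a quotient, and this order would be at least $p^n$. Hence $\pi_i(E(\sH)/p)_\sD=0$ for even $i\geq2$. The same holds for $i\leq0$ by Lemma \ref{corners}. The proposition now follows from the Bockstein sequence and Nakayama's lemma.
\end{proof}

Let $\sigma\in\pi_2^s(\CP^\infty)\subset\pi_2^s(\CP^\infty_+)$ be the class of $\CP^1$. The homology of $\CP^\infty$ is a divided power algebra. So the Pontryagin power $\sigma^a$ has Hurewicz image $a!$ times a generator.

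\begin{proof}[Proof of Proposition \ref{onto}]
Put $h_j=\pi_j(\THH(\ZZ)_{h\TT})\pco$. By B\"okstedt's theorem \cite{LM}, we have $\THH_{2b-1}(\ZZ)=\ZZ/b$ and $\THH_{2b}(\ZZ)=0$ for $b\geq1$. So the homotopy orbit spectral sequence for $h_*$ has a single $\ZZ_p$ in total degree $2a$. In total degree $2a-1$ it has $\bigoplus_{b=1}^a\ZZ_p/b$, whose order is that of $\ZZ_p/a!$. Differentials can only go from the former to the latter. They reduce the order in degree $2a-1$ by the index of $h_{2a}$ in $\ZZ_p$. Since $\sigma^a$ maps to $a!\in\ZZ_p$, we get
\begin{equation}\label{count}
|h_{2a}/\ZZ_p\sigma^a|=|h_{2a-1}|\qquad(a\geq0).
\end{equation}

Put $e_i=E_i(\ZZ)_\sO$, and let $e_i[V]$ denote the kernel of $V$. By (\ref{modV}) there are exact sequences
\begin{equation}\label{ses}
0\to e_{j+1}/V\to h_j\to e_j[V]\to0.
\end{equation}
The fiber of $E(\SS)\to E(\ZZ)$ has homotopy groups of finite exponent. So by Lemma \ref{corners}, $e_{2a+1}$ has rank one for $a\geq0$, and $e_{2a}$ is killed by a power of $p$. By Proposition \ref{order}, $e_{2a}$ is then finite. Lemma \ref{corners} also shows that $E_*(\SS)_\sO$ has no $V$-torsion. Hence $\sigma^a$ lifts along (\ref{modV}) to an element $x_a\in E_{2a+1}(\SS)_\sO$.

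We show by induction on $a\geq0$ that $e_{2a+1}$ is free on the image of $x_a$. We have $e_{2a-1}[V]=0$, by the inductive hypothesis or because $e_{-1}=0$. So (\ref{ses}) and the finiteness of $e_{2a}$ give
\[
|e_{2a}[V]|=|e_{2a}/V|=|h_{2a-1}|.
\]
By (\ref{ses}) again, $e_{2a+1}/V$ is a subgroup of index $|h_{2a-1}|$ in $h_{2a}$. It contains $\sigma^a$, so it equals $\ZZ_p\sigma^a$ by (\ref{count}). By Nakayama's lemma, the image of $x_a$ generates $e_{2a+1}$. A cyclic module of rank one over a domain is free, which completes the induction. The even groups vanish over $\sD$, so the proposition follows.
\end{proof}

\section{Torsion in the Stable Homotopy of $\CP^\infty$}

It remains to find non-zero elements of $B_j(\ast)$, the torsion subgroup of $\pi^s_j(\CP^\infty_+)=\pi_j^s\oplus\pi_j^s(\CP^\infty)$. The two lemmas below are independent of the preceding sections.

\begin{Le}\label{odd}
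For every odd $j\geq1$, the group $\pi_j^s(\CP^\infty_+)$ has non-zero $2$-torsion.
\end{Le}

\begin{proof}
For $j\equiv1,3,7\pmod 8$ this already holds for $\pi_j^s$, by Adams \cite{Ada}. Let $j=8a+5=2w-1$. By \cite[section 7]{Ada}, there is an element $\zeta\in\pi^s_{8a+3}$ of $2$-power order whose complex $e$-invariant $e\in\QQ/\ZZ$ has order $4$. We claim that $\sigma\zeta\neq0$.

Otherwise $\sigma$ extends to a stable map $f\colon S^2\cup_\zeta D^{2w}\to\CP^\infty$. Let $L$ be the Hopf line bundle. For some integer $c$, the Chern character of $f^*(L^n-1)$ has coefficients $n$ and $n^wc/w!$ on the two cells. So $n^wc/w!\equiv ne$ modulo $\ZZ$ for all $n$. Taking $n=1$ and $n=2$ gives $(2^w-2)e=0$. As $w\geq3$, this forces $2e=0$, a contradiction.
\end{proof}

\begin{Le}\label{even}
The group $\pi_j^s(\CP^\infty_+)$ is torsion-free for $j=0$ and $j=4$. It has non-zero torsion for all other even $j$ with $0\leq j<140$, and for all sufficiently large even $j$.
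\end{Le}

\begin{proof}
In this proof $\alpha_1$ and $\beta_s$ denote the usual elements of the stable stems at an odd prime $p$. The transfer $\Sigma\CP^\infty_+\to S^0$ has cofiber $\Sigma^2\CP^\infty_{-1}$, in whose mod $p$ cohomology $P^1x^{-1}=-x^{p-2}$. Since $(p-2)!$ is prime to $p$, the transfer carries $\sigma^{p-2}$ to a unit multiple of $\alpha_1$. So if $\alpha_1y\neq0$ in $\pi_*^s$, then $\sigma^ay\neq0$ for $0\leq a\leq p-2$.

Toda \cite[Theorem 4.15]{Tod} showed that $\alpha_1\beta_1^{b-1}\beta_{m-b+1}\neq0$ for $1\leq b\leq m\leq p-1$. Hence $\pi^s_{2w}(\CP^\infty_+)$ has $p$-torsion whenever
\begin{equation}\label{cover}
w=m(p^2-1)-bp+a,\qquad 1\leq b\leq m\leq p-1,\quad 0\leq a\leq p-2.
\end{equation}

By \cite[Theorem 1.2]{BHHM}, we have $\pi_j^s\neq0$ for even $j$ with $0<j<140$, except possibly for $j=2,4,6,12,56$. The stems $2$, $6$ and $56$ are non-zero because of $\eta^2$, $\nu^2$ and the image of $J$ \cite{Ada}. The case $j=12$ is (\ref{cover}) with $p=3$ and $a=b=m=1$. For $j=4$ we have $\pi_4^s=0$ and $\pi_4^s(\CP^\infty)=\pi_4^s(\CP^2)\cong\ZZ$. The case $j=0$ is clear.

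Now let $w$ be large. Put $P=(5w/3)^{1/3}$ and $I=[P,(2w)^{1/3}]$, so that $1/2\leq w/t^3\leq3/5$ for $t\in I$. The equidistribution estimate of \cite[section 1.3]{MRSTT} applies, since $w$ is polynomial in $P$. For a fixed smooth $\ZZ^2$-periodic function $\Phi$, it gives
\[
\sum_{p\in I}\Phi\Big(\frac wp,\frac w{p^2}\Big)=\int_I\Phi\Big(\frac wt,\frac w{t^2}\Big)\frac{dt}{\log t}+O\Big(\frac P{\log^2P}\Big),
\]
where the sum is over primes. Take $\Phi\geq0$ non-zero and supported in $(0.1,0.3)\times(0.7,0.9)$ modulo $\ZZ^2$.

For fixed integers $(u,v)\neq(0,0)$ and large $w$, the derivative of $uw/t+vw/t^2$ on $I$ is monotone and at least $1$ in absolute value. So each non-constant Fourier mode has bounded integral over $I$. It follows that the average of $\Phi(w/t,w/t^2)$ over $I$ tends to the mean of $\Phi$. The main term above is therefore at least a positive constant times $P/\log P$. Hence there is a prime $p\in I$ such that the fractional part of $w/p$ lies in $(0.1,0.3)$ and that of $w/p^2$ lies in $(0.7,0.9)$.

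Put $m=\lceil w/p^2\rceil$, so that $0.5p\leq m\leq0.6p+1$. Let $a$ be the least non-negative residue of $w+m$ modulo $p$. Then $a<0.9p+1$. The number $b=(m(p^2-1)+a-w)/p$ is an integer between $0.1p-1$ and $0.3p+1$. So (\ref{cover}) holds once $w$ is large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{all-spaces}]
A base point makes $\NA(\ast)$ a retract of $\NA(X)$, compatibly with all $V_n$ and $F_n$. So we may assume $X=\ast$. If $i\geq2$, then one of $i-1$ and $i-2$ is odd and positive. Part (1) therefore follows from Theorem \ref{structure} and Lemma \ref{odd}. The remaining claims follow from Theorem \ref{criterion} and Lemmas \ref{odd} and \ref{even}.
\end{proof}

\end{document}
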